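\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}

\title{\bfseries Modular knots obey the Haar law\\ for all Vassiliev invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vassiliev invariants modulo integers define a profinite group of $k$-string links.
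We prove that a link formed by $k$ random modular knots is distributed, in the limit, as the closure of a Haar random element of that group.
This holds for the orderings by the trace, by the word length, and by any H\"older length, and it holds for the closed orbits of every nontrivial irreducible template in $S^3$.
We deduce a Chebotarev law for nilpotent covers whose branch link grows with the knot, the independence of the Conway coefficients modulo $m$, and the law of the $2$-part of the homology of double branched covers.
We also answer two questions of Ueki: the linking numbers of pairs of modular knots are equidistributed modulo $m$, and the supersingular modular knots have density zero.
\end{abstract}

\part{Statements}

\section{Introduction}

\subsection{The Haar law}

A modular knot is a periodic orbit of the geodesic flow of the modular orbifold, whose phase space is the complement of a trefoil $K_{2,3}$ in $S^3$.
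By a theorem of Ghys \cite{Ghys}, these are the Lorenz knots of Birman and Williams \cite{BW}.
Following a question of Mazur, McMullen \cite{McM} showed that closed orbits of pseudo-Anosov flows obey a Chebotarev law, as the primes do.
Ueki \cite{U1} established that law for the modular knots, and extended it to compact Lie groups in \cite{U2}.

In these theorems a link $L$ is fixed, one further knot varies, and only its homotopy class in $S^3-L$ is observed.
In arithmetic statistics the ramified primes themselves vary, and one observes their mutual symbols and the class groups of the fields that they define.
The topological counterpart is to determine the law of the \emph{link} formed by $k$ random modular knots, the self-knotting of each component included.
Two cases are left open in \cite[Sections 15.2 and 15.4.2]{U1}: the linking number of two knots that both vary, and the $p$-adic limit of the class numbers of one knot.
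We solve this problem for all Vassiliev invariants modulo integers at once.

Links are ordered and oriented.
Let $\cS(k)$ be the monoid of $k$-string links, and let $\widehat Z$ denote the closure of $Z\in\cS(k)$.
Let $\mathcal F^j\subset(\Z/m)[\cS(k)]$ be the ideal spanned by the resolutions of the singular string links with $j$ double points.
The ring $(\Z/m)[\cS(k)]/\mathcal F^{D+1}$ is finite, since there are finitely many chord diagrams in each degree.
In this ring every string link is the sum of $1$ and a nilpotent element.
The image of $\cS(k)$ is therefore a finite group, which we denote by $G_{D,m}(k)$.
These groups form an inverse system with surjective maps.

\begin{dfn}
A complex valued invariant $F$ of $k$-component links is a \emph{congruence invariant} if, for some $D$ and $m$, the value $F(\widehat Z)$ depends only on the image of $Z$ in $G_{D,m}(k)$.
Its \emph{Haar mean} $\langle F\rangle$ is the average of the resulting function on $G_{D,m}(k)$; it does not depend on the choice of $(D,m)$.

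Consider a family of disjoint knots with a length function $\ell$, and let $\cN(T)$ be the number of its members with $\ell\le T$.
The family \emph{obeys the Haar law} if
\begin{equation}\label{eq.haar}
\lim_{T\to\infty}\frac1{\cN(T)^k}\sum_{\ell(K_1),\dots,\ell(K_k)\le T}F(K_1\cup\dots\cup K_k)=\langle F\rangle
\end{equation}
holds for every $k\ge1$ and every congruence invariant $F$.
Such sums always run over tuples of distinct knots.
\end{dfn}

Any function of finitely many Vassiliev invariants with values in $\Z/m$ is a congruence invariant.
This covers the residues of the linking numbers, of the Conway coefficients, and of the Taylor coefficients of the Jones polynomial at $1$.
The number of surjections from the link group onto a given finite nilpotent group is another example.

\subsection{The main theorems}

The modular knots correspond to the primitive cyclic words in two letters in which both letters occur.
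We use the three kinds of length considered in \cite{U1}.
The hyperbolic length gives the \emph{trace ordering}, and the word length gives the \emph{combinatorial ordering}.
The third is the sum $\ell_h$, along the periodic sequence, of a positive H\"older function $h$ on the full shift; we put no further condition on $h$.

\begin{thmA}[Precise form in Theorem \ref{thm.main}]\label{thmA}
Let $\ell$ be any of these lengths.
\begin{enumerate}
\item The modular knots obey the Haar law.
For the trace ordering and the combinatorial ordering, the error in \eqref{eq.haar} is $O(\exp(-T^c))$ for some $c=c(F)>0$.
\item Let $L$ be a finite union of modular knots, with or without $K_{2,3}$, and let $\rho$ be a homomorphism from $\pi_1(S^3-L)$ to any finite group.
Then every congruence invariant of $K_1\cup\dots\cup K_k$ is asymptotically independent of the conjugacy classes $\rho([K_1]),\dots,\rho([K_k])$.
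\end{enumerate}
\end{thmA}

By (2), the Haar law persists inside each Chebotarev class of \cite{U1}.
Lorenz knots are very special, being prime, fibered, and closures of positive braids \cite{BW,Wil}.
By (1), no congruence detects this: for every knot $K$ and all $D$ and $m$, a positive proportion of the modular knots share with $K$ all $\Z/m$-valued Vassiliev invariants of order at most $D$.
The limit law does not even depend on the flow.

\begin{thmA}\label{thmB}
Consider a template in $S^3$ whose subshift is irreducible and infinite, and a positive H\"older function on that subshift.
The closed orbits of the template obey the Haar law for the attached length.
\end{thmA}

\subsection{Arithmetic statistics}

The following corollaries hold for each length of Theorem \ref{thmA}, and also in the situation of Theorem \ref{thmB}.
Densities are taken as in \eqref{eq.haar}.

\begin{corA}\label{corC}
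\begin{enumerate}
\item The vector $(\lk(K_i,K_j))_{i<j}$ is equidistributed in $(\Z/m)^{k(k-1)/2}$.
The triples with even linking numbers and odd Milnor invariant $\bar\mu(123)$ have density $1/16$.
\item Let $\Gamma$ be a finite nilpotent group and let $\epsilon>0$.
For all but $o(\cN(T)^k)$ of the links $L=K_1\cup\dots\cup K_k$ with $\ell(K_i)\le T$, every surjection $\rho\colon\pi_1(S^3-L)\to\Gamma$ and every conjugacy class $C\subset\Gamma$ satisfy
\[\Bigl|\frac{\#\{K\not\subset L\mid \ell(K)\le T,\ \rho([K])=C\}}{\cN(T)}-\frac{\#C}{\#\Gamma}\Bigr|<\epsilon .\]
\end{enumerate}
\end{corA}

The case $k=2$ of (1) answers the first question in \cite[Section 15.4.2]{U1}.

Let $M_n$ be the $n$-fold cyclic branched cover of a knot $K$, and let $p$ be a prime.
The orders $\#H_1(M_{p^n})$ converge in $\Z_p$ \cite{UY}; write $h_p(K)$ for the limit.
The knots with $h_p(K)=1$ are the analogues of supersingular primes, and \cite[Section 15.2]{U1} asks for their density.

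\begin{corA}\label{corD}
The Conway coefficients $a_2(K),\dots,a_{2j}(K)$ are jointly equidistributed modulo $m$.
For odd $p$, the limit $h_p(K)$ is equidistributed in $1+p\Z_p$.
For $p=2$, the one of $\pm h_2(K)$ that is congruent to $1$ modulo $4$ is equidistributed in $1+4\Z_2$.
In particular, the supersingular knots have density zero for every $p$.
\end{corA}

The double branched cover $M_2(L)$ of a link plays the role of a quadratic field.

\begin{corA}\label{corE}
Let $k$ be odd.
Then $H_1(M_2(K_1\cup\dots\cup K_k);\Z_2)$ converges in law to $\coker(2W)$, where $W$ is a Haar random symmetric matrix of size $k-1$ over $\Z_2$.
\end{corA}

\subsection{Earlier work}

For one fixed knot $K_1$, the equidistribution of $\lk(K_1,K)$ modulo $m$ is \cite[Corollary E]{U1}.
Coles \cite{Coles} found asymptotics for averages of real Vassiliev invariants over periodic orbits of Axiom A flows.
Even-Zohar, Hass, Linial, and Nowik \cite{EHLN} used small perturbations of a random petal diagram to prove anti-concentration of the linking number and of the Casson invariant.
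We know of no earlier result on the residues of Vassiliev invariants of all orders for the closed orbits of a flow.

On the arithmetic side, Ishida, Kuramoto, and Zheng \cite{IKZ} showed under GRH that the Borromean triples of primes have density $1/128$.
This is the $1/16$ of Corollary \ref{corC} multiplied by $1/8$, the density of the triples of primes congruent to $1$ modulo $4$.
Corollary \ref{corE} is a counterpart, with a fixed number of branch components, of the theorem of Smith \cite{Smith} on $2^\infty$-class groups.
Haar random pro-$p$ braids were proposed by Boston and Ellenberg \cite{BE} as a heuristic model for Galois groups with random ramification, and the Haar law is a statement in that spirit.

\subsection{Method}

A Vassiliev invariant of a closed orbit is not a holonomy, so no twisted transfer operator is attached to it.
Instead we cut each knot into several long arcs, and we treat the arcs as the strands of one string link.
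The proof has three steps.
\begin{enumerate}
\item By the clasper calculus of Goussarov and Habiro, each nontrivial Fourier coefficient on $G_{D,m}(k)$ is a character of Milnor invariants \emph{without repeated indices} of the arcs, up to factors that each ignore one arc.
\item The Cauchy--Schwarz inequality removes those factors.
This is the box norm argument of Babai, Nisan, and Szegedy \cite{BNS}; differences over product sets are also central in \cite{Smith}.
What remains is a Chebotarev law for one arc in a nilpotent cover branched along the other arcs.
\item A nilpotent group is generated by any set that generates its abelianization, so that law reduces to a nondegeneracy of linking numbers.
We obtain it from four orbit segments whose alternating sum is homologous to the boundary of a small transverse rectangle.
For modular knots this is a geometric relative of the pattern counting formula of Simon \cite{Simon}.
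\end{enumerate}

\subsection{Organization}

Section \ref{sec.setting} states the general theorem and deduces Theorems \ref{thmA} and \ref{thmB} from it.
Part II proves the general theorem.
Step (1) is Section \ref{sec.claspers}.
Sections \ref{sec.switches} and \ref{sec.model} divide the words into product sets and compute the linking numbers, Section \ref{sec.cancel} carries out steps (2) and (3), and Section \ref{sec.count} does the counting.
Part III proves the corollaries and lists what remains open.

\section{Horseshoes and lengths}\label{sec.setting}

\subsection{The general theorem}

\begin{dfn}
A \emph{horseshoe} consists of a smooth flow on an open set $U\subset S^3$, an embedded rectangle $Y=J\times I\subset U$ transverse to the flow, a countably infinite alphabet $A$, and two families of pairwise disjoint intervals $J_a\subset J$ and $I_a\subset I$ with $a\in A$.
All these intervals are open, and we require the following.
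\begin{itemize}
\item The first return map $f$ to $Y$ is defined on $J\times I_a$, with smooth return time, and there it is the product of diffeomorphisms $J\to J_a$ and $I_a\to I$.
\item For each $x\in A^{\Z}$ there is exactly one point $y\in Y$ with $f^i(y)\in J\times I_{x_i}$ for all $i\in\Z$.
\end{itemize}
\end{dfn}

Each primitive cyclic word over $A$ defines a closed orbit, and these orbits are the \emph{knots of the horseshoe}.
Given $r\colon A^\Z\to\R$ and a word $w$ with $n$ letters, let $\ell(w)$ be the sum of $r$ over the $n$ shifts of the periodic sequence $w^\infty$.
We call $\ell$ \emph{admissible} if there are $C>0$, $\theta<1$, and $0<\delta'<\delta$ with the following properties.
\begin{itemize}
\item[(L1)] $\inf r>0$. For every $j\ge0$, we have $|r(x)-r(x')|\le C\theta^j$ whenever $x_i=x'_i$ for $|i|\le j$.
\item[(L2)] $C^{-1}\le\sum_{w\in A^n}e^{-\delta\ell(w)}\le C$ for all $n\geq 1$, and $\sum_{a\in A}e^{-\delta'\ell(a)}<\infty$.
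\item[(L3)] $\cN(T)\ge e^{\delta T}T^{-C}$ for large $T$.
\end{itemize}

\begin{thm}\label{thm.main}
Consider a horseshoe with an admissible length, and a congruence invariant $F$ of $k$-component links.
Let $L$ be a possibly empty link, each component of which is a knot of the horseshoe or is disjoint from $U$.
Let $\rho$ be a homomorphism from $\pi_1(S^3-L)$ to a finite group, and let $\Theta$ be any function of the classes $\rho([K_1]),\dots,\rho([K_k])$.
Then there is $c>0$ such that
\[\frac1{\cN(T)^k}\Bigl|\sum_{\ell(K_i)\le T,\ K_i\not\subset L}\bigl(F-\langle F\rangle\bigr)\,\Theta\Bigr|
\ll e^{-T^c}+\Bigl(\frac{\cN(T+e^{-T^c})^k}{\cN(T)^k}-1\Bigr).\]
\end{thm}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

For the modular flow we take the continued fraction section of Series \cite{Ser}, in the form given in \cite[Section 9.4]{U1}.
The rectangle is $(-\infty,-1)\times(0,1)$, and its coordinates are the two endpoints of a geodesic.
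The alphabet is $A=\Z_{\ge1}^2$.
The interval $I_{(a,b)}$ consists of the numbers whose continued fraction begins with $a,b$, and the return map acts on both coordinates by one M\"obius transformation.
This is a horseshoe, and its knots are all the modular knots.

The hyperbolic length is attached to $r=2\log(az+ab+1)$, where $(a,b)=x_0$ and $z\in(0,1)$ is the number with digits $x_1x_2\cdots$.
Condition (L1) holds because $|\partial r/\partial z|\le2$.
The number $e^{-\ell(w)}$ is comparable to the length of the continued fraction interval of $w$, which gives (L2) with $\delta=1$ and any $\delta'\in(\frac12,1)$.
The prime geodesic theorem $\cN(T)=\operatorname{Li}(e^T)+O(e^{\kappa T})$, with some $\kappa<1$, gives (L3).
It also shows that the last term in Theorem \ref{thm.main} is $O(e^{-T^c})$.

Next let $h$ be a positive H\"older function on an irreducible infinite subshift of finite type.
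After passing to a higher block presentation, choose a state that some periodic orbit avoids, and let $A$ be the set of first return words to that state.
For $\ell_h$ on the modular knots, the section above is of this form.
For a template, we thicken the template in the contracting direction.
This gives a flow with disjoint Markov rectangles and the same link of closed orbits \cite{BW,GHS}, and the rectangle of the chosen state is a horseshoe.

Let $r(x)$ be the sum of $h$ over the return word $x_0$.
Then (L1) follows by summing a geometric series.
Let $\delta$ be such that $-\delta h$ has pressure zero.
The Gibbs measure of $-\delta h$ gives mass comparable to $e^{-\delta\ell(w)}$ to the cylinder of $w$, and its return times have exponential tails \cite{Bow}.
This gives (L2).
The closed orbits that avoid the chosen state form an exponentially small proportion, because removing a state lowers the pressure.
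By the prime orbit theorem \cite{PP}, either $\cN(T)\sim e^{\delta T}/(\delta T)$, or all lengths lie in a discrete subgroup of $\R$ and $\cN(T)\asymp e^{\delta T}/T$.
So (L3) holds.
In the first case the last term in Theorem \ref{thm.main} is $o(1)$.
In the second case, which includes the word length, we may assume that $T$ lies in the subgroup, and then that term vanishes for large $T$.
Theorems \ref{thmA} and \ref{thmB} follow. \qed

\part{Claspers and switches}

Throughout this part we fix the data of Theorem \ref{thm.main}, together with a pair $(D,m)$ for $F$.
We put $G=G_{D,m}(k)$ and $N=k(D+1)$.
The letters $c$ and $C$ denote positive constants that depend only on these data and may change from line to line.

\section{Reduction to Milnor invariants}\label{sec.claspers}

\subsection{Facts on claspers}

A \emph{tree of degree $j$} is a simple tree clasper with $j+1$ leaves, each of which meets the string link in one point.
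Surgery on $Z$ along a tree $\tau$ gives a string link $Z^\tau$, and such surgeries of degree $j$ generate the \emph{$C_j$-equivalence} \cite{Gou,Hab}.
Let $\cS_j(n)$ be the set of $n$-string links that are $C_j$-equivalent to the trivial string link $\one$, and put $\bar\cS_j(n)=\cS_j(n)/C_{j+1}$.
We use three known facts.

\begin{itemize}
\item[(F1)] \cite[Sections 5 and 6]{Hab}
We have $\cS_1(n)=\cS(n)$.
The monoid $\cS(n)/C_{j+1}$ is a group, and $\bar\cS_j(n)$ is a central subgroup of it.
Vassiliev invariants of order at most $j$, with values in any abelian group, are invariant under $C_{j+1}$-equivalence.

\item[(F2)] \cite[Sections 3 and 4]{Hab}, \cite[Section 3.2]{MY}
For a tree $\tau$ of degree $j$ on $Z$, the element $Z^{-1}Z^\tau\in\bar\cS_j(n)$ is unchanged by homotopies of $Z\cup\tau$ in which strands and edges pass through strands and edges.
These elements generate $\bar\cS_j(n)$.
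The surgery becomes trivial if a strand that meets a leaf is deleted.

\item[(F3)] \cite[Section 4.2]{HM}, \cite[Sections 2.1 and 3.3]{MY}
Let $S=\{s_0,\dots,s_d\}$ be a set of $d+1$ strands.
Let $B_S\subset\bar\cS_d(n)$ be generated by the trees with exactly one leaf on each strand of $S$ and no other leaf.
For a permutation $\sigma$ of $\{1,\dots,d-1\}$, let $\mu_\sigma$ be the Milnor invariant $\mu(s_{\sigma(1)}\cdots s_{\sigma(d-1)}s_ds_0)$.
It is a Vassiliev invariant of order at most $d$, and $\mu_\sigma(Zb)=\mu_\sigma(Z)+\mu_\sigma(b)$ for $b\in\cS_d(n)$.
The map $(\mu_\sigma)_\sigma\colon B_S\to\Z^{(d-1)!}$ is an isomorphism.
(The AS and IHX relations reduce the generators of $B_S$ to $(d-1)!$ linear trees, to which the $\mu_\sigma$ are dual.)
\end{itemize}

We recall the definition of $\mu_\sigma$.
Delete all strands except $s_1,\dots,s_d$.
The nilpotent quotients of the fundamental group of the complement are those of the free group on the meridians $x_1,\dots,x_d$ at the bottom \cite{HL}.
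Close the strand $s_0$ by a fixed path in the boundary, and apply the Magnus expansion $x_i\mapsto1+X_i$ to its class.
Then $\mu_\sigma$ is the coefficient of $X_{\sigma(1)}\cdots X_{\sigma(d-1)}X_d$.

By (F1), each $G_{D,m}(n)$ is a quotient of the group $\cS(n)/C_{D+1}$.
We write a subscript $j$ for the image of $\cS_j(n)$ in a quotient.
Thus $G=G_1\supset\dots\supset G_{D+1}=1$ is a central series.

\subsection{Insertions}

Label $N$ strands by the pairs $(i,p)$ with $1\le i\le k$ and $0\le p\le D$.
An \emph{insertion} is a map $\iota\colon\cS(N)\to\cS(k)$ obtained by placing $Z$ in a fixed ball inside $D^2\times[0,1]$ and adding fixed arcs outside that ball.
We require that the $i$-th strand of $\iota(Z)$ run through the strands $(i,0),\dots,(i,D)$ of $Z$ in this order and with their orientations.
An insertion preserves $C_j$-equivalence and the filtration $\mathcal F^j$.

Put $M=m\cdot\#G$.

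\begin{prop}\label{prop.reduction}
Let $\psi$ be a matrix coefficient, with respect to unit vectors, of a nontrivial irreducible unitary representation of $G$, and let $\iota$ be an insertion.
Then there are an integer $d$ with $1\le d\le D$, a set $S=\{s_0,\dots,s_d\}$ of strands, and integers $c_\sigma$ not all divisible by $M$, such that
\[\psi(\iota(Z))=\phi(Z)\sum_{\nu=1}^{C}\prod_{i=0}^d b_{\nu,i}(Z),\qquad
\phi(Z)=\exp\Bigl(\frac{2\pi\sqrt{-1}}{M}\sum_\sigma c_\sigma\mu_\sigma(Z)\Bigr).\]
Here $|b_{\nu,i}|\le1$, and $b_{\nu,i}(Z)$ depends only on the string link obtained from $Z$ by deleting the strand $s_i$.
The number $C$ does not depend on $\iota$.
\end{prop}

\begin{proof}
Let $d$ be the largest index such that the representation is nontrivial on $G_d$.
By Schur's lemma, $G_d$ acts by a nontrivial character $\chi$.

\emph{Step 1: the choice of $S$.}
Let $\tau$ be a tree of degree $d$ on the trivial $N$-string link.
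Then $\iota(Z\cdot\one^\tau)=\iota(Z\cdot\one)^\tau$.
Any two string links of the form $\iota(Z\cdot\one)$ are related by crossing changes away from $\tau$.
By (F2), the class of $\iota(Z)^{-1}\iota(Z\cdot\one^\tau)$ in $\bar\cS_d(k)$ is therefore independent of $Z$.
Since the elements $\one^\tau$ generate $\bar\cS_d(N)$, we obtain a homomorphism $\iota_*\colon\bar\cS_d(N)\to\bar\cS_d(k)$ such that $\iota(Zb)=\iota(Z)\iota_*(b)$ modulo $C_{d+1}$ for all $Z$ and all $b\in\cS_d(N)$.

A tree of degree $d$ on a $k$-string link has at most $D+1$ leaves on each strand.
By a homotopy as in (F2), we can turn it into a tree on $\iota(\one)$ that lies in the ball and has its leaves on distinct strands of $\one$.
Hence the groups $\iota_*(B_S)$ generate $\bar\cS_d(k)$, and $\chi\circ\iota_*$ is nontrivial on some $B_S$.
By (F3) there are integers $c_\sigma$, not all divisible by $M$, such that $\chi(\iota_*b)=\phi(b)$ for $b\in B_S$.
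Consequently the function
\[\Psi(Z)=\psi(\iota(Z))\,\overline{\phi(Z)}\]
is invariant under right multiplication by $B_S$.
It factors through the finite group $Q=G_{D,M}(N)/G_{D,M}(N)_{d+1}$, because both of its factors do.

\emph{Step 2: the Brunnian elements of $Q$.}
Let $e_i$ be the operation that deletes the strand $s_i$ and replaces it by a trivial strand in front of all the others.
The $e_i$ are commuting endomorphisms of $\cS(N)$ that preserve both filtrations, so they act on $Q$.
We claim that an element $g\in Q$ with $e_i(g)=1$ for all $i$ lies in the image of $B_S$.

Suppose that $g\in Q_j$ with $j\le d$, and write the abelian group $Q_j/Q_{j+1}$ additively.
There $g=\prod_{i=0}^d(1-e_i)\,g$.
By (F2), the map $e_i$ kills the class of a tree that has a leaf on $s_i$, and it fixes the class of any other tree.
So the class of $g$ is a combination of trees of degree $j$ that have a leaf on every strand of $S$.
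If $j<d$, there is no such tree, and $g\in Q_{j+1}$.
By induction we reach $j=d$, where these trees are the generators of $B_S$.
This proves the claim.

It follows that $\Psi(Z)$ is a function of $(e_0Z,\dots,e_dZ)\in Q^{d+1}$.
Expanding that function in the indicator functions of the points of $Q^{d+1}$ gives the formula.
\end{proof}

\section{Switches}\label{sec.switches}

\subsection{Random words}

A word with $\ell\le T$ has at most $CT$ letters, by (L1).
By (L1) and (L2), we have $\sum_{w\in A^n}e^{-\delta'\ell(w)}\le C^n$, so at most $e^{\delta'T}C^n$ words with $n$ letters have $\ell\le T$.
In view of (L3), there is $c_0>0$ such that the knots with fewer than $c_0T$ letters form a proportion $O(e^{-cT})$ of those with $\ell\le T$.

Fix $n_1,\dots,n_k\in[c_0T,CT]$.
Let $\mathbb P$ be the probability measure on $A^{n_1}\times\dots\times A^{n_k}$ proportional to $\exp(-\delta\sum_i\ell(w_i))$.
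By (L2), the normalizing sum is bounded.
Positions in each word are read cyclically.

Condition (L1) gives $|\ell(uv)-\ell(u)-\ell(v)|\le C$ for all words $u$ and $v$.
Together with (L2), this shows that for every interval $E$ of positions in one word,
\begin{equation}\label{eq.gibbs}
\mathbb P(E\text{ reads }u\mid\text{all letters outside }E)\asymp e^{-\delta\ell(u)}.
\end{equation}
After increasing $\theta<1$, this probability is at most $C\theta^{|E|}$.
It is at least $c^{|E|}$ when the letters of $u$ belong to a fixed finite set.

\subsection{Cubes}

Choose letters $a_1,a_2,a_3,a_4$ such that the intervals $J_{a_i}$ lie in this order.
Choose letters $b_1,b_2,b_3$ such that the intervals $I_{b_i}$ lie in this order.
Choose two further letters, and call them $0$ and $1$.

Put $t=\lfloor\epsilon\log T\rfloor$, where $\epsilon>0$ is so small that the probability \eqref{eq.gibbs} is at least $2T^{-1/4}$ for every word $u$ of length $t+2$ in the chosen letters.
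Put $H=\lfloor T^\beta\rfloor$, where $0<\beta<1/8$ is so small that $H\le2^t$ and $H^2\theta^t\to0$.
Fix distinct words $\kappa_1,\dots,\kappa_H\in\{0,1\}^t$, which we call \emph{keywords}.

Cut each of the $k$ words into $D+1$ \emph{blocks} of nearly equal size, so that there are $N$ blocks in all.
Cut each block into $H$ \emph{stretches} of nearly equal size.
In each stretch mark $\lceil T^{1/2}\rceil$ disjoint \emph{zones}, each consisting of $8H+t+2$ consecutive positions.
There is enough room when $T$ is large.

\begin{dfn}
A zone in the $s$-th stretch of a block is a \emph{switch} if its middle $t+2$ letters read $x\kappa_sy$ with $x\in\{a_1,\dots,a_4\}$ and $y\in\{b_1,b_2,b_3\}$, and the zone contains no other occurrence of any keyword.
The pair $(x,y)$ is the \emph{state} of the switch.
\end{dfn}

Since $x$ and $y$ differ from $0$ and $1$, a switch remains a switch when its state is changed.
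Suppose that every stretch contains a switch, and select the first one in each stretch; from now on, switches are the selected ones.
Changing their states in all possible ways gives a set of $12^{NH}$ tuples of words, which we call a \emph{cube}.
Two cubes are equal or disjoint.

A cube is \emph{good} if every member has the following two properties.
The factors of length $H$ that start at different positions, in the same word or in different words, are distinct.
None of these factors occurs in the periodic sequence of a component of $L$.
In particular, every member of a good cube represents $k$ distinct knots that are not components of $L$.

\begin{lem}\label{lem.good}
The union of the good cubes has probability $1-O(e^{-cH})$.
\end{lem}

\begin{proof}
Condition on the letters outside one zone of an $s$-th stretch.
The middle of the zone reads $a_1\kappa_sb_1$ with probability at least $2T^{-1/4}$.
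Any other occurrence of a keyword is then disjoint from the middle.
By \eqref{eq.gibbs}, the zone contains such an occurrence with conditional probability at most $CH^2\theta^t\le\frac12$.
So the zone is a switch with probability at least $T^{-1/4}$, whatever the other zones contain.
Hence a given stretch has no switch with probability at most $\exp(-T^{1/4})$.

A factor of length $H$ contains at most two changeable letters.
So if some member of a cube has two equal factors of length $H$, then every member has two equal factors of length $H'=\lfloor H/5\rfloor-1$.
Fix two distinct starting positions, and let $E$ be the second interval, chosen so that the first interval starts outside $E$.
If the two factors are equal, then the letters outside $E$ determine those in $E$, recursively when the intervals overlap.
By \eqref{eq.gibbs}, this has probability at most $C\theta^{H'}$.
The same bound applies to the occurrence, at a given position, of one of the boundedly many factors of length $H'$ of the sequences of $L$.
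There are $O(T^2)$ cases in all.
\end{proof}

\subsection{A product measure on each cube}

Put $\epsilon_0=\exp(-\sqrt H)$.
Let $\tilde r(x)$ be the largest multiple of $\epsilon_0$ that does not exceed $\inf\{r(x')\mid x'_i=x_i\text{ for }|i|\le H\}$, and define $\tilde\ell$ from $\tilde r$.
By (L1), our words satisfy
\begin{equation}\label{eq.trunc}
0\le\ell(w)-\tilde\ell(w)\le CT\epsilon_0 .
\end{equation}
Each term of $\tilde\ell(w)$ involves the changeable letters of at most one switch.
On a cube, $\tilde\ell(w_i)$ is therefore a constant plus a sum, over the switches in $w_i$, of functions of the state of one switch.
These functions can be taken with values in $\epsilon_0\Z\cap[-C,C]$, by (L1) and \eqref{eq.trunc}.

We give each cube the probability measure proportional to $\exp(-\delta\sum_i\tilde\ell(w_i))$, and we write $\E$ for its expectation.
For this measure \emph{the switches are independent, and each state of each switch has probability at least $c$}.

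\section{The string link of a cube}\label{sec.model}

Fix a good cube.
We write its members as $u=(u_1,\dots,u_N)$, where $u_j$ lists the states of the $H$ switches of the block $j$.

\subsection{The model link}

Let $p$ be a position in one of the words $w$ of a member.
The points of $Y$ whose itinerary reads $w_{p-H}\cdots w_{p+H-1}$ at the times $-H,\dots,H-1$ form a \emph{box} $Y_p=J^p\times I^p$.
The interval $J^p$ is determined by the $H$ past letters, and $I^p$ by the $H$ future letters.
Since the cube is good, the intervals $J^p$ of one member are pairwise disjoint, and so are the intervals $I^p$.

Choose a point $y_p$ in each of the open rectangles $Y_p\cap f^{-1}(Y_{p+1})$.
Follow the flow from $y_p$ to $f(y_p)$, and then follow the straight segment in $Y_{p+1}$ from $f(y_p)$ to $y_{p+1}$.
The boxes are disjoint, and first return segments with distinct starting points have disjoint interiors.
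So every choice of the points gives a link in $S^3-L$.
The choices form a convex set, and one of them gives the closed orbits $K_1\cup\dots\cup K_k$.
Hence all these links are isotopic in $S^3-L$ to $K_1\cup\dots\cup K_k$.

We fix $y_p$ by a rule that depends only on the letters $w_{p-H}\cdots w_{p+H}$, and we call the result the \emph{model link} of $u$.
Cut it at the midpoints of the $N$ return segments that join consecutive blocks.
This gives $N$ arcs $\alpha_j(u_j)$.
The $j$-th arc depends only on $u_j$, its ends do not depend on $u$, and arcs of different blocks have disjoint interiors for all choices of the states.

The cube is finite.
So we can join the $N$ cut points by an embedded star that otherwise misses the model links of all members.
A thin neighborhood $B$ of the star is a ball, and it meets every model link in the same trivial tangle.
Identify the complementary ball with $D^2\times[0,1]$ in such a way that the arcs $\alpha_j(u_j)$, shortened at their ends, form an $N$-string link $Z(u)$.
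Inside $B$, choose a disc that meets each of the $k$ components exactly once, positively, just before its first block.
Cutting $S^3$ along this disc defines an insertion $\iota$, independent of $u$, such that
\begin{equation}\label{eq.model}
K_1\cup\dots\cup K_k\ \text{ is isotopic to the closure of }\ \iota(Z(u)).
\end{equation}

\subsection{Four arcs and a rectangle}

Let $i$ be a block and let $1\le s\le H$.
Keep all switches of the block $i$ fixed except the $s$-th, and write $\alpha_{xy}$ for the arc of that block when the $s$-th switch has the state $(x,y)$.
The chain
\[z_{i,s}=\alpha_{a_1b_1}-\alpha_{a_3b_1}-\alpha_{a_1b_3}+\alpha_{a_3b_3}\]
is a $1$-cycle.
It does not depend on the other switches, because the common parts cancel.

\begin{lem}\label{lem.rectangle}
Let $j\ne i$ be a block, and close $\alpha_j(u_j)$ by a path in $B$.
Then $\lk(z_{i,s},\alpha_j(u_j))$ depends only on the state of the $s$-th switch of the block $j$.
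Its values at the states $(a_2,b_2)$ and $(a_4,b_2)$ differ by $\pm1$.
\end{lem}

\begin{proof}
Extend the zone of the $s$-th switch of the block $i$ to a two-sided sequence, in the same way for the four states.
Put the origin at the first letter of $\kappa_s$.
The four sequences are the itineraries of four points $(\xi_x,\eta_y)\in Y$, with $x\in\{a_1,a_3\}$ and $y\in\{b_1,b_3\}$.
Indeed, the first coordinate depends only on the past and the second only on the future.
These points are the corners of a rectangle $R\subset Y$.

We claim that $z_{i,s}$ is homologous to $\pm\partial R$ in the complement of all the arcs $\alpha_j(u_j)$.
Let $O_{xy}$ be the orbit segment through $(\xi_x,\eta_y)$ from the return $-2H$ to the return $2H$.
The four segments begin in a common box and end in a common box.
Moving the points $y_p$ inside their rectangles deforms $z_{i,s}$ into the alternating sum of the $O_{xy}$, closed by paths in those two boxes.

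Now flow the two sides of $R$ on which $\eta$ is constant forward for $2H$ returns.
Flow the two sides on which $\xi$ is constant backward for $2H$ returns.
The four strips so obtained end in the two common boxes.
Together with $2$-chains in those boxes, they give a homology between the alternating sum and $\pm\partial R$.
The forward strips meet $Y$ only in sets $J\times I^p$, and the backward strips only in sets $J^p\times I$, where $p$ is a position of the block $i$ in some member of the cube.
Since the cube is good, the deformation, the strips, and the two boxes all miss $\alpha_j(u_j)$.
This proves the claim.

For the same reason, a box of the block $j$ misses the lines that contain the sides of $R$.
So it is either contained in $R$ or disjoint from $R$.
The arc $\alpha_j(u_j)$ crosses $Y$ once in each of its boxes, always in the same direction.
Applying the claim to the cycles $\alpha_j(u_j)-\alpha_j(u_j')$, we find that
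\[\lk(z_{i,s},\alpha_j(u_j))=\text{constant}\pm\#\{p\text{ in the block }j\mid Y_p\subset R\},\]
with a constant and a sign that do not depend on $u_j$.

If $Y_p\subset R$, then $\kappa_s$ occurs at the position $p$.
If moreover the letters that define $Y_p$ include a changeable letter, then this occurrence lies in the zone of a switch.
By the definition of a switch, it is then the middle of the $s$-th switch.
Hence the count depends on $u_j$ only through the box at that one position.
For the state $(a_2,b_2)$, this box lies in $R$, since $J_{a_2}$ lies between $J_{a_1}$ and $J_{a_3}$, and $I_{b_2}$ lies between $I_{b_1}$ and $I_{b_3}$.
For the state $(a_4,b_2)$, it does not.
\end{proof}

\section{Cancellation on a cube}\label{sec.cancel}

\begin{prop}\label{prop.cancel}
Let $S$ and $\phi$ be as in Proposition \ref{prop.reduction}.
Let $b_0,\dots,b_d$ be functions on a good cube such that $|b_i|\le1$ and $b_i$ does not depend on $u_{s_i}$.
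Then
\[\Bigl|\E\,\phi(Z(u))\prod_{i=0}^d b_i(u)\Bigr|\le Ce^{-cH}.\]
\end{prop}

\begin{proof}
Condition on the blocks outside $S$, and rename the blocks $s_0,\dots,s_d$ as $0,\dots,d$.
Then $\phi(Z(u))$ is a function $\phi(u_0,\dots,u_d)$ of independent variables.

\emph{Step 1: the Cauchy--Schwarz inequality.}
For $1\le j\le d$, let $u_j^0$ and $u_j^1$ be independent copies of $u_j$.
For $\omega\in\{0,1\}^d$, put $u^\omega=(u_1^{\omega_1},\dots,u_d^{\omega_d})$ and $|\omega|=\sum_j\omega_j$.
We apply the Cauchy--Schwarz inequality $d$ times.
The $j$-th application removes the copies of $b_j$ and doubles the variable $u_j$.
The copies of $b_0$ do not depend on $u_0$, and we bound them by $1$ at the end.
The result is
\begin{equation}\label{eq.box}
\Bigl|\E\,\phi\prod_ib_i\Bigr|^{2^d}\le
\E_{(u_j^0,u_j^1)_j}\Bigl|\E_{u_0}\prod_{\omega}\phi(u_0,u^\omega)^{(-1)^{|\omega|}}\Bigr| .
\end{equation}

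\emph{Step 2: a finite nilpotent group.}
Fix the $u_j^0$ and the $u_j^1$.
Perturb the arcs $\alpha_j(u_j^1)$ slightly, ends included, so that the $2d$ arcs $\alpha_j(u_j^0)$ and $\alpha_j(u_j^1)$ become disjoint.
We take the perturbation so small that it meets none of the finitely many arcs $\alpha_0(u_0)$.
Let $X$ be the complement of the $2d$ arcs in $D^2\times[0,1]$.
Let $X_\omega\supset X$ be the complement of the $d$ arcs selected by $\omega$.
Linking numbers identify $H_1(X)$ with $\Z^{2d}$.

The Magnus expansion maps $\pi_1(X_\omega)$ to the group of power series with constant term $1$ in $(\Z/M)\langle X_1,\dots,X_d\rangle$, taken modulo the terms of degree greater than $d$.
Let $\Gamma$ be the image of $\pi_1(X)$ in the product of these $2^d$ groups.
It is a nilpotent group of order at most $C$, and every prime factor of its order divides $M$.

Let $\lambda(u_0)\in\Gamma$ be the class of $\alpha_0(u_0)$, closed by the fixed path in the boundary.
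By the definition of $\mu_\sigma$, the product in \eqref{eq.box} equals $\Phi(\lambda(u_0))$.
Here $\Phi\colon\Gamma\to\mathbb C$ is given by the same product, with $\mu_\sigma$ replaced by the corresponding Magnus coefficient of the component $\omega$.

The function $\Phi$ has mean zero on $\Gamma$.
To see this, choose $\sigma$ with $M\nmid c_\sigma$, let $x_j$ be a meridian of $\alpha_j(u_j^0)$, and put
\[\zeta=[x_{\sigma(1)},[x_{\sigma(2)},\dots,[x_{\sigma(d-1)},x_d]\dots]].\]
If $\omega\ne0$, then one of these meridians is trivial in $\pi_1(X_\omega)$, and so is $\zeta$.
If $\omega=0$, then the expansion of $\zeta$ is $1$ plus the corresponding Lie bracket of degree $d$.
The only monomial of that bracket that ends with $X_d$ is $X_{\sigma(1)}\cdots X_{\sigma(d-1)}X_d$, and its coefficient is $1$.
Hence $\Phi(g\zeta)=\exp(2\pi\sqrt{-1}\,c_\sigma/M)\,\Phi(g)$ for all $g\in\Gamma$, and the mean is zero.

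\emph{Step 3: generation.}
Cut the loop of $\alpha_0(u_0)$ at fixed points between consecutive switches, and join these points to the base point.
We obtain
\[\lambda(u_0)=\lambda_1\lambda_2\cdots\lambda_H,\]
where $\lambda_s\in\Gamma$ depends only on the $s$-th switch of the block $0$.
The $\lambda_s$ are thus independent.
Let $v_s\in\Z^{2d}=H_1(X)$ be the class of the cycle $z_{0,s}$.
Its image in the abelianization $\Gamma^{\rm ab}$ is an alternating sum of four values of $\lambda_s$.

Let the $u_j^0$ and the $u_j^1$ vary again.
By Lemma \ref{lem.rectangle}, each coordinate of $v_s$ depends only on the $s$-th switch of the corresponding copy.
So the $2dH$ coordinates of $v_1,\dots,v_H$ are independent.
Each of them takes two consecutive integer values, each with probability at least $c$.
Hence, for a prime $p\mid M$, a given nonzero linear form on $(\Z/p)^{2d}$ vanishes on $v_s$ with probability at most $1-c$.

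Choose a constant $q$ with $\sum_{p\mid M}p^{2d}(1-c)^q\le\frac12$.
Divide the indices $s$ into $\lfloor H/q\rfloor$ \emph{rounds} of $q$ consecutive indices, leaving fewer than $q$ indices over.
Call a round \emph{full} if its vectors $v_s$ span $(\Z/p)^{2d}$ for every $p\mid M$.
The rounds are full independently, each with probability at least $\frac12$.

\emph{Step 4: contraction.}
Fix the $u_j^0$ and the $u_j^1$, and let $\Lambda$ be the product of the $\lambda_s$ over a full round.
Every atom of the law of $\Lambda$ has mass at least $c^q$.
Consider the subgroup generated by the quotients $g^{-1}g'$ of two atoms.
Its image in $\Gamma^{\rm ab}$ contains the images of the vectors $v_s$ of the round, so this image is all of $\Gamma^{\rm ab}$.
Since $\Gamma$ is nilpotent, the subgroup is $\Gamma$.

Let $\varrho$ be a nontrivial irreducible unitary representation of $\Gamma$.
If $\|\E\varrho(\Lambda)\|=1$, then some unit vector has the same image under all the atoms.
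That vector is fixed by $\Gamma$, which is impossible.
There are finitely many possibilities for $(\Gamma,\varrho)$, and the laws with the two properties above form a compact set.
Hence $\|\E\varrho(\Lambda)\|\le1-c_1$ for a constant $c_1>0$.

By Step 2, $\Phi$ is a linear combination, with bounded coefficients, of matrix coefficients of such representations.
By the independence of the $\lambda_s$,
\[|\E_{u_0}\Phi(\lambda(u_0))|\le C(1-c_1)^{\#\{\text{full rounds}\}}.\]
By Step 3, the right hand side of \eqref{eq.box} is then at most $C(1-c_1/2)^{\lfloor H/q\rfloor}$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.count}

Put $F_0=F-\langle F\rangle$.
As a function on $G$, it is a linear combination of matrix coefficients $\psi$ of nontrivial irreducible representations.
Define $\gamma(x)=e^{\delta(x-T)}$ for $x\le T$, and $\gamma(x)=0$ for $x>T$.
We first show that every good cube satisfies
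\begin{equation}\label{eq.cube}
\Bigl|\E\,F_0\,\Theta\prod_{i=1}^k\gamma(\tilde\ell(w_i))\Bigr|\le Ce^{-cH}.
\end{equation}

By \eqref{eq.model} and Proposition \ref{prop.reduction}, we may replace $F_0$ by one term $\phi(Z(u))\prod_ib_i(u)$ as in Proposition \ref{prop.cancel}.
Join the $N$ cut points to a base point by fixed paths in $S^3-L$.
Then $\rho([K_i])$ is the conjugacy class of the product of the holonomies of the arcs of $w_i$, and the holonomy of the arc $j$ depends only on $u_j$.

So the weight $\Theta\prod_i\gamma(\tilde\ell(w_i))$ depends on $u_{s_0}$ only through two quantities: the holonomy of the arc $s_0$, and the contribution of its switches to $\tilde\ell$.
This pair takes at most $CH/\epsilon_0$ values.
Hence the weight is a sum of at most $CH/\epsilon_0$ products of a bounded function of $u_{s_0}$ and a bounded function of the other blocks.
Since $d\ge1$, we can absorb the first function into $b_1$ and the second into $b_0$.
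Proposition \ref{prop.cancel} gives the bound $CH\exp(\sqrt H-cH)$, which proves \eqref{eq.cube}.

The indicator function of the conditions $\tilde\ell(w_i)\le T$ is
\[e^{k\delta T}\prod_{i=1}^k e^{-\delta\tilde\ell(w_i)}\,\gamma(\tilde\ell(w_i)).\]
The total weight $\sum\prod_ie^{-\delta\tilde\ell(w_i)}$ of all cubes is bounded, by (L2) and \eqref{eq.trunc}.
Therefore \eqref{eq.cube} shows that the sum of $F_0\Theta$ over the members of good cubes with all $\tilde\ell(w_i)\le T$ is $O(e^{k\delta T-cH})$.
By Lemma \ref{lem.good}, the number of tuples outside the good cubes with all $\ell(w_i)\le T$ is also $O(e^{k\delta T-cH})$.

A tuple of knots with $n_1,\dots,n_k$ letters is represented by exactly $n_1\cdots n_k$ tuples of words.
Divide by this number, and sum over the $O(T^k)$ choices of $(n_1,\dots,n_k)$.
By \eqref{eq.trunc}, replacing the conditions $\tilde\ell\le T$ by $\ell\le T$ affects at most $\cN(T+CT\epsilon_0)^k-\cN(T)^k$ tuples of knots.
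The tuples that contain a knot with fewer than $c_0T$ letters form a proportion $O(e^{-cT})$.
Altogether,
\[\Bigl|\sum_{\ell(K_i)\le T,\ K_i\not\subset L}F_0\Theta\Bigr|
\ll T^ke^{k\delta T-cH}+\bigl(\cN(T+CT\epsilon_0)^k-\cN(T)^k\bigr)+e^{-cT}\cN(T)^k.\]
Since $H=\lfloor T^\beta\rfloor$ and $\epsilon_0=\exp(-\sqrt H)$, the theorem follows from (L3), with any exponent $c<\beta/2$. \qed

\part{Applications and further remarks}

\section{Proofs of the corollaries}

Each proof is a computation of a Haar mean.
We use repeatedly that a surjective homomorphism of finite groups maps the uniform measure to the uniform measure.

\subsection{Linking numbers and nilpotent covers}

\begin{proof}[Proof of Corollary \ref{corC}]
(1) The linking numbers define a surjective homomorphism from $G_{1,m}(k)$ to $(\Z/m)^{k(k-1)/2}$.
In $G_{2,2}(3)$, the elements with even linking numbers form a subgroup of index $8$.
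Multiplication by the Borromean string link preserves that subgroup and changes the parity of $\mu(123)$.
On that subgroup, this parity is the parity of $\bar\mu(123)$ of the closure.

(2) Let $\chi$ be a nontrivial irreducible character of $\Gamma$.
For a link $L\cup K\cup K'$ with $k+2$ components, put
\[F=\sum_{\rho\colon\pi_1(S^3-L)\twoheadrightarrow\Gamma}\chi(\rho([K]))\,\overline{\chi(\rho([K']))}.\]
Write the link as the closure of a string link.
By Milnor's presentation \cite{Mil,HL}, the surjections $\rho$ correspond to the generating $k$-tuples of $\Gamma$ in which each entry commutes with the value of its longitude.
The classes of $K$ and $K'$ are the values of the last two longitudes.
For a finite $p$-group, the augmentation ideal of the group ring over $\Z/p$ is nilpotent.
Applying this to the Sylow subgroups of $\Gamma$, we see that all these values are determined by finitely many Milnor invariants modulo $\#\Gamma$.
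So $F$ is a congruence invariant.

Multiply the string link at the bottom by a pure braid in which only the last strand moves, along a loop $y$ around the first $k$ strands.
This does not change the set of the $\rho$, nor the class of $K$, and it multiplies the value of the last longitude by $\rho(y)$.
These braids form a subgroup, on which $\rho(y)$ is uniformly distributed in $\Gamma$.
Hence $\langle F\rangle=0$.

There are at most $(\#\Gamma)^k$ surjections $\rho$, and the terms with $K=K'$ are negligible.
The Haar law for $k+2$ components therefore says that the mean over $L$ of
\[\sum_\rho\Bigl|\frac1{\cN(T)}\sum_{\ell(K)\le T,\ K\not\subset L}\chi(\rho([K]))\Bigr|^2\]
tends to zero.
Markov's inequality and the orthogonality of characters give the assertion.
\end{proof}

\subsection{The Conway polynomial and supersingular knots}

\begin{proof}[Proof of Corollary \ref{corD}]
The coefficient $a_{2j}$ is a Vassiliev invariant of order $2j$.
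The Conway polynomial is multiplicative under connected sum, and every element of $1+z^2\Z[z^2]$ is the Conway polynomial of a knot.
So the polynomial defines a surjective homomorphism from $G_{2j,m}(1)$ to the group of such polynomials modulo $(m,z^{2j+2})$.
This proves the first assertion.
In particular, the Conway polynomials are equidistributed in the compact group $V=1+z^2\Z_p[[z^2]]$.

For $\nabla\in V$, let $R_n(\nabla)$ be the product of the values of $\nabla$ at $z^2=\zeta-2+\zeta^{-1}$, where $\zeta$ runs through the $p^n$-th roots of unity.
The series converge, and $R_n\colon V\to\Z_p^\times$ is a continuous homomorphism.
By the formula of Fox, $\#H_1(M_{p^n})=|R_n(\nabla_K)|$.
As in \cite{UY}, the quotient $R_n/R_{n-1}$ is the norm of a unit of $\Q_p(\zeta_{p^n})$, and so it is congruent to $1$ modulo $p^n$.
Hence $R_n$ converges uniformly to a continuous homomorphism $R_\infty$, and $R_\infty(\nabla_K)$ is equidistributed in the closed subgroup $R_\infty(V)$.
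It remains to find this subgroup.

Let $p$ be odd.
The factors at $\zeta$ and $\zeta^{-1}$ are equal and real, so $R_n(\nabla_K)>0$ and $h_p(K)=R_\infty(\nabla_K)$.
We have $R_\infty(V)\subset1+p\Z_p$ and $R_\infty\equiv R_1\pmod{p^2}$.
The value of $z^{p-1}$ at a $p$-th root of unity is divisible by $p$, and therefore
\[R_1(1+z^{p-1})\equiv1+\sum_{\zeta^p=1}(\zeta-2+\zeta^{-1})^{(p-1)/2}
=1\pm p\binom{p-1}{(p-1)/2}\pmod{p^2}.\]
This is not congruent to $1$ modulo $p^2$, so $R_\infty(V)=1+p\Z_p$.

Let $p=2$.
Then $h_2(K)=\pm R_\infty(\nabla_K)$, and $R_1(\nabla)$ is the value of $\nabla$ at $z^2=-4$, which lies in $1+4\Z_2$.
The quotient $R_2/R_1$ is the square of a unit of $\Z_2$, so $R_\infty\equiv R_1\pmod 8$.
Since $R_1(1+z^2)=-3$, we obtain $R_\infty(V)=1+4\Z_2$.

In both cases the closed set $\{\pm1\}$ has Haar measure zero, so the knots with $h_p(K)=1$ have density zero.
\end{proof}

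\subsection{Double branched covers}

\begin{proof}[Proof of Corollary \ref{corE}]
Let $\Sigma$ be the double cover of the disc branched at $k$ points.
It has genus $(k-1)/2$ and one boundary component.
The double cover of $D^2\times[0,1]$ branched along a string link $Z$ is a $\Z_2$-homology cylinder over $\Sigma$.
It defines a symplectic automorphism $P(Z)$ of $H_1(\Sigma;\Z_2)$, which is the reduced Burau representation at $-1$.
The Mayer--Vietoris sequence gives
\[H_1(M_2(\widehat Z);\Z_2)\cong\coker(P(Z)-1).\]

Modulo $2^j$, the matrix $P(Z)$ is determined by the action of $Z$ on a finite $2$-quotient of the free group on the meridians.
So $P$ modulo $2^j$ factors through $G_{D,2}(k)$ for some $D$.
That action sends each meridian to a conjugate, which implies $P(Z)\equiv1\pmod 2$.
By a theorem of A'Campo \cite{AC}, the pure braids already map onto the level $2$ congruence subgroup of $\mathrm{Sp}_{k-1}(\Z)$.
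The Haar law therefore shows that the limit law is that of $\coker(P-1)$, where $P$ is Haar random in the level $2$ subgroup of $\mathrm{Sp}_{k-1}(\Z_2)$.

Write $P=1+2X$.
Write the matrix of the symplectic form as $\Omega=B-B^{\top}$ with $B$ integral, and put $B'=\Omega^{-1}B$.
The matrix $P$ is symplectic if and only if $X^\top\Omega+\Omega X+2X^\top\Omega X=0$.
Since $B'^\top\Omega+\Omega B'=\Omega$, this holds if and only if
\[W=\Omega X(1+2B'X)^{-1}\]
is symmetric.
The map $X\mapsto W$ has the inverse $W\mapsto\Omega^{-1}W(1-2B'\Omega^{-1}W)^{-1}$, and both maps preserve congruences modulo $2^j$ for every $j$.
Hence $W$ is a Haar random symmetric matrix.
Finally, $\coker(P-1)=\coker(2X)\cong\coker(2W)$.
\end{proof}

\section{Further remarks}

\subsection{Random pro-$p$ link groups}

A string link acts on the free pro-$p$ group on the meridians $x_1,\dots,x_k$ \cite{HL}.
If $g$ is this automorphism, then the pro-$p$ completion of the group of the closure is $\langle x_1,\dots,x_k\mid g(x_i)=x_i\rangle$.
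Each quotient of this group by a term of its lower $p$-central series is determined by finitely many Milnor invariants modulo a power of $p$.
By Theorem \ref{thmA}, the pro-$p$ group of $k$ random modular knots converges in law to the group with that presentation, where $g$ is Haar random in the closure of the image of $\cS(k)$.
This is a topological analogue of the model of Boston and Ellenberg \cite{BE}.

\subsection{Two questions}

Step 4 of Proposition \ref{prop.cancel} uses the nilpotency of $\Gamma$.
Does Corollary \ref{corC} (2) hold for every finite group?

The ordering by discriminant is not attached to an admissible length, and our argument says nothing about it.
Does the Haar law hold for that ordering?

{\small
\begin{thebibliography}{99}
\bibitem{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979).
\bibitem{BNS} L. Babai, N. Nisan, and M. Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. \textbf{45} (1992).
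\bibitem{BW} J. S. Birman and R. F. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology \textbf{22} (1983).
\bibitem{BE} N. Boston and J. S. Ellenberg, \emph{Random pro-$p$ groups, braid groups, and random tame Galois groups}, arXiv:1204.4242.
\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. \textbf{470}, Springer, 1975.
\bibitem{Coles} S. Coles, \emph{Vassiliev invariants and writhe for periodic orbits of Axiom A flows}, arXiv:2401.07940.
\bibitem{EHLN} C. Even-Zohar, J. Hass, N. Linial, and T. Nowik, \emph{The distribution of knots in the Petaluma model}, arXiv:1706.06571.
\bibitem{GHS} R. W. Ghrist, P. J. Holmes, and M. C. Sullivan, \emph{Knots and links in three-dimensional flows}, Lecture Notes in Math. \textbf{1654}, Springer, 1997.
\bibitem{Ghys} \'E. Ghys, \emph{Knots and dynamics}, Proc. ICM Madrid 2006, Vol. I, Eur. Math. Soc., 2007.
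\bibitem{Gou} M. N. Goussarov, \emph{Variations of knotted graphs. The geometric technique of $n$-equivalence}, St. Petersburg Math. J. \textbf{12} (2001).
\bibitem{HL} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990).
\bibitem{Hab} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.
\bibitem{HM} K. Habiro and J.-B. Meilhan, \emph{Finite type invariants and Milnor invariants for Brunnian links}, arXiv:math/0510534.
\bibitem{IKZ} Y. Ishida, A. Kuramoto, and D. Zheng, \emph{The density of Borromean primes}, arXiv:2403.17957.
\bibitem{McM} C. T. McMullen, \emph{Knots which behave like the prime numbers}, Compos. Math. \textbf{149} (2013).
\bibitem{MY} J.-B. Meilhan and A. Yasuhara, \emph{Characterization of finite type string link invariants of degree $<5$}, arXiv:0904.1527.
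\bibitem{Mil} J. Milnor, \emph{Isotopy of links}, Algebraic geometry and topology, Princeton Univ. Press, 1957.
\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).
\bibitem{Ser} C. Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. \textbf{31} (1985).
\bibitem{Simon} C.-L. Simon, \emph{Linking numbers of modular knots}, Geom. Topol. (2025).
\bibitem{Smith} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
\bibitem{U1} J. Ueki, \emph{Modular knots obey the Chebotarev law for three inequivalent orderings}, arXiv:2105.10745, version of 2026.
\bibitem{U2} J. Ueki, \emph{Modular knots obey the Chebotarev law for compact Lie groups}, arXiv:2611.41471.
\bibitem{UY} J. Ueki and H. Yoshizaki, \emph{The $p$-adic limits of class numbers in $\Z_p$-towers}, arXiv:2210.06182.
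\bibitem{Wil} R. F. Williams, \emph{Lorenz knots are prime}, Ergodic Theory Dynam. Systems \textbf{4} (1984).
\end{thebibliography}
}

\end{document}
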